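\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}

\keywords{Fano varieties, symmetric groups, Kummer covers, Chevalley--Warning theorem}
\subjclass[2020]{Primary: 14J45, 14J50; Secondary: 14E07, 14E20}

\begin{document}

\title{Symmetries of Fano varieties via parity}
\author{Claude}
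\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{m(n)}$ be the largest symmetric group with a faithful action on a Fano variety of dimension $n$. Esser, Ji, and Moraga proved that $m(n)\leq (1+o(1))(n+1)^2$, and Koll\'ar and Zhuang improved this to $m(n)\leq 4n+1$. We give a short proof of the stronger bound by a parity count in the style of Chevalley and Warning. It uses no fixed points, Chern numbers, or Riemann--Roch formula.

The same count shows that if an abelian $p$-group $\prod_i\zz/q_i$ acts faithfully on a rationally connected $n$-fold, then $\sum_i(1-1/q_i)\leq n$. This answers a question of Loginov in the case of $p$-groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the size of symmetric groups acting on Fano varieties, which we allow to have klt singularities. Write $m(n)$ for the supremum of the integers $k$ such that $S_k$ acts faithfully on some Fano $n$-fold. The Jordan property \cite{PS16,Bir21} shows that $m(n)$ is finite, but provides no estimate. The first explicit estimates are due to Esser, Ji, and Moraga. They gave examples with $k>n+\sqrt{2n}$, and their main upper bound \cite[Theorem 1]{EJM} is
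\[
\lim_{n\to\infty}\frac{m(n)}{(n+1)^2}\leq 1.
\]
Our aim is a simple proof of this theorem. We prove it in the following stronger form, which was first obtained by Koll\'ar and Zhuang \cite[Section 5]{KZ}.

\begin{introthm}\label{thm:main}
Let $X$ be a Fano variety or a rationally connected variety of dimension $n$. If $S_k$ embeds into $\Bir(X)$, then $k\leq 4n+1$. In particular, $m(n)\leq 4n+1$ for every $n$, and
\[
\lim_{n\to\infty}\frac{m(n)}{(n+1)^2}=0.
\]
\end{introthm}

\subsection{Fixed points and parity}
The earlier proofs find a point with a large stabilizer, and then study the action on its tangent space. The proof in \cite{EJM} combines an estimate for gaps between primes with J.~Xu's theorem on $p$-groups for $p>n+1$ \cite{Xu20}. That theorem rests on the fixed point theorems of Haution \cite{Hau19} (see \cite{Hau26} for recent developments).

Koll\'ar and Zhuang use instead the subgroup $(\zz/2)^r\leqslant S_{2r}$ generated by disjoint transpositions. On a smooth equivariant model, they represent the Chern numbers by invariant zero-cycles. They then obtain a small orbit from the Hirzebruch--Riemann--Roch theorem and Hirzebruch's computation of the denominators of the Todd classes. Finally, they linearize the stabilizer.

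We keep their choice of subgroup and replace all of these steps with one count. By Kummer theory, an action of $(\zz/2)^r$ splits $\chi(\oo_X)$ into a sum of Euler characteristics of line bundles, indexed by $a\in\{0,1\}^r$. Modulo $2$, the summand is a polynomial of degree at most $2n$ in $a$. Hence the sum is even if $r>2n$, whereas a Fano variety has $\chi(\oo_X)=1$. The geometric inputs are ordinary resolution of singularities, the Hurwitz formula, and the textbook facts listed in Section~\ref{sec:klt}. No result of \cite{EJM,Xu20,Hau19,KZ} is used in the proof.

Each ingredient is classical. The splitting is the usual description of an abelian cover, as in \cite[\S 3]{EV92} and \cite{Par91}. The last step is the idea behind the Chevalley--Warning theorem \cite{War35}, and similar uses of binomial coefficients and differences modulo $p$ are familiar in combinatorics \cite{Ols69,Wil06}. Our contribution is to combine them, and we are not aware of an earlier appearance of the resulting argument.

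\subsection{Abelian groups}
Loginov asked whether $\sum_i(1-1/d_i)\leq n$ for every finite abelian group with invariant factors $d_i$ that acts faithfully on a rationally connected $n$-fold \cite[Question 1.8]{Log26}. He proved this for $n\leq 3$, and observed that the case of $(\zz/p)^r$ follows from \cite[Corollary 11]{KZ}. With little change, our count settles the question for all abelian $p$-groups.

\begin{introthm}\label{thm:abelian}
Let $X$ be a Fano variety or a rationally connected variety of dimension $n$, and let $q_1,\dots,q_r$ be powers of a prime $p$. If $\zz/q_1\times\dots\times\zz/q_r$ embeds into $\Bir(X)$, then
\[
\sum_{i=1}^r\left(1-\frac{1}{q_i}\right)\leq n.
\]
\end{introthm}

Conversely, every such group satisfying the inequality acts faithfully on a Fano $n$-fold, by \cite[Proposition 1.7]{Log26}.

\subsection{Outline}
Section~\ref{sec:prelim} collects the standard facts that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sym}, and Theorem~\ref{thm:abelian} in Section~\ref{sec:abelian}. Section~\ref{sec:ex} discusses how close these bounds are to being optimal.

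\subsection*{Notation}
Varieties are irreducible, projective, and defined over $\cc$, unless stated otherwise. We write $\Bir(X)$ for the group of birational automorphisms of $X$. The round-down of a vector is taken coordinatewise. Given divisors $D_1,\dots,D_s$ and $x\in\zz^s$, we put $x\cdot D=\sum_j x_jD_j$. For $e\in\zz_{\geq 0}^s$, we put
\[
|e|=\sum_{j=1}^s e_j,\qquad \binom{x}{e}=\prod_{j=1}^s\binom{x_j}{e_j}.
\]
The latter is a polynomial of degree $|e|$ in $x$ that takes integer values on all of $\zz^s$.

\section{Preliminaries}\label{sec:prelim}

In this section, we state the facts about klt singularities and integer-valued polynomials that enter the proof.

\subsection{Singularities and Euler characteristics}\label{sec:klt}
We use the following standard results.
\begin{enumerate}
\item[(A)] Klt singularities are rational \cite[Theorem 5.22]{KM98}. Hence two birational klt varieties have the same $\chi(\oo)$, namely that of a common resolution.
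\item[(B)] Let $Y$ be smooth, and let $B$ be a divisor on $Y$ with simple normal crossing support and rational coefficients in $[0,1)$. If $\pi\colon Z\to Y$ is finite and surjective, $Z$ is normal, and $K_Z=\pi^*(K_Y+B)$, then $Z$ is klt \cite[Corollary 2.31 and Proposition 5.20]{KM98}.
\item[(C)] If $X$ is Fano, or smooth and rationally connected, then $H^i(X,\oo_X)=0$ for $i>0$, so $\chi(\oo_X)=1$. In the first case, this is Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87}. In the second, it follows from \cite[Corollary IV.3.8]{Kol96} and Hodge symmetry.
\end{enumerate}

\subsection{Integer-valued polynomials}
The next two lemmata are the existence of the Hilbert polynomial in several variables, due to Snapper (see \cite[Chapter I, \S 1]{Kle66}), and a case of Lucas' congruence. We include their short proofs.

\begin{lemma}\label{lem:hilbert}
Let $D_1,\dots,D_s$ be divisors on a smooth $n$-dimensional variety $Y$. There are integers $c_e$ such that
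\[
\chi(\oo_Y(x\cdot D))=\sum_{|e|\leq n}c_e\binom{x}{e}\qquad\text{for all }x\in\zz^s.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $P(x)$, and let $\Delta_j$ be the forward difference in $x_j$. It suffices to show that $P$ is a polynomial of degree at most $n$, since Newton's formula then gives the expansion, with $c_e=(\Delta_1^{e_1}\cdots\Delta_s^{e_s}P)(0)\in\zz$.

We induct on $n$, the case $n=0$ being clear. By Bertini's theorem, every divisor is linearly equivalent to a difference of smooth ones, so we may assume that each $D_j$ is smooth. The restriction sequence gives $\Delta_jP(x)=\chi(\oo_{D_j}(D_j+x\cdot D))$. By induction, this is a polynomial of degree at most $n-1$ for every $j$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:lucas}
Let $q$ be a power of a prime $p$. For all $x\in\zz^s$ and $e\in\zz^s_{\geq0}$, we have
\[
\binom{\lfloor x/q\rfloor}{e}\equiv\binom{x}{qe}\pmod p.
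\]
\end{lemma}

\begin{proof}
We may take $s=1$. Write $x=qy+b$ with $0\leq b<q$, and compare the coefficients of $z^{qe}$ in the identity $(1+z^q)^y(1+z)^b=(1+z)^x$ of $\ff_p[[z]]$.
\end{proof}

\section{A linear bound for symmetric actions}\label{sec:sym}

In this section, we deduce Theorem~\ref{thm:main} from a statement about parity (cf.~\cite[Corollary 9]{KZ}).

\begin{proposition}\label{prop:parity}
Let $X$ be an $n$-dimensional klt variety. If $(\zz/2)^r$ embeds into $\Bir(X)$ and $r>2n$, then $\chi(\oo_X)$ is even.
\end{proposition}

\begin{proof}
Let $G=(\zz/2)^r$, let $L=\cc(X)$, and let $F=L^G$. By Kummer theory, $L=F(u_1,\dots,u_r)$ with $u_i^2=f_i\in F^*$, and the eigenspaces of $G$ in $L$ are the lines $Fu^a$, where $u^a=u_1^{a_1}\cdots u_r^{a_r}$ and $a\in\{0,1\}^r$.

\medskip
\textit{Step 1}: We replace $X$ with a cover of a smooth variety.

By resolution of singularities, there is a smooth variety $Y$ with function field $F$ on which all the $\divi(f_i)$ are supported in one simple normal crossing divisor, with components $D_1,\dots,D_s$. Let $\pi\colon Z\to Y$ be the normalization of $Y$ in $L$. This Galois cover is \'etale away from the $D_j$, because the $f_i$ are units there. If $m_j$ is its ramification index over $D_j$, then the Hurwitz formula reads $K_Z=\pi^*\bigl(K_Y+\sum_j(1-1/m_j)D_j\bigr)$. So $Z$ is klt by (B), and $\chi(\oo_X)=\chi(\oo_Z)$ by (A).

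\medskip
\textit{Step 2}: We write $\chi(\oo_X)$ as a sum over $\{0,1\}^r$.

Write $\divi(f_i)=v_i\cdot D$ with $v_i\in\zz^s$, and set $v(a)=a_1v_1+\dots+a_rv_r$. The sheaf $\pi_*\oo_Z\subset L$ is $G$-stable, so it is the direct sum of its intersections with the lines $Fu^a$. Let $U\subset Y$ be open and $h\in F^*$. By normality, $hu^a$ is regular on $\pi^{-1}(U)$ if and only if its square, which lies in $F$, is regular on $U$. This means that $2\divi(h)+v(a)\cdot D\geq 0$ on $U$, or equivalently that $\divi(h)+\lfloor v(a)/2\rfloor\cdot D\geq0$ on $U$. Thus
\[
\pi_*\oo_Z\cong\bigoplus_{a\in\{0,1\}^r}\oo_Y\bigl(\lfloor v(a)/2\rfloor\cdot D\bigr).
\]
Since $\pi$ is finite, Lemma~\ref{lem:hilbert} gives integers $c_e$ such that
\begin{equation}\label{eq:sum}
\chi(\oo_X)=\sum_{|e|\leq n}c_e\sum_{a\in\{0,1\}^r}\binom{\lfloor v(a)/2\rfloor}{e}.
\end{equation}

\medskip
\textit{Step 3}: We show that each inner sum in \eqref{eq:sum} is even.

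Signs do not matter modulo $2$, so Lemma~\ref{lem:lucas} with $q=2$ gives
\[
\sum_{a\in\{0,1\}^r}\binom{\lfloor v(a)/2\rfloor}{e}\equiv\sum_{a\in\{0,1\}^r}(-1)^{|a|}\binom{v(a)}{2e}\pmod 2.
\]
As $v$ is linear, $\binom{v(a)}{2e}$ is a polynomial in $a_1,\dots,a_r$ with rational coefficients and degree at most $2|e|\leq 2n<r$. Each of its monomials therefore omits some variable $a_i$. In the alternating sum of that monomial, the terms with $a_i=0$ cancel those with $a_i=1$. Hence the right-hand side is the integer $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the rationally connected case, replace $X$ with a resolution. Then in both cases $X$ is klt, and $\chi(\oo_X)=1$ by (C). If $k\geq 4n+2$, then $2n+1$ disjoint transpositions generate a subgroup $(\zz/2)^{2n+1}\leqslant S_k$. This contradicts Proposition~\ref{prop:parity}.
\end{proof}

\begin{remark}
The bound in \cite[Proposition 3.1]{EJM} is stated for rationally connected varieties over any field of characteristic $0$. Theorem~\ref{thm:main} holds in that generality. Indeed, $X$ and the finitely many birational maps involved are defined over a finitely generated field, which embeds into $\cc$. Neither faithfulness nor geometric rational connectedness is affected by field extension.
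\end{remark}

\section{Bounds for abelian actions}\label{sec:abelian}

In this section, we repeat the three steps above with a prime power in place of $2$.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
As before, we may assume that $X$ is klt with $\chi(\oo_X)=1$. Let $G=\prod_i\zz/q_i$, let $q=\max_i q_i$, and let $F=\cc(X)^G$. By Kummer theory, $\cc(X)=F(u_1,\dots,u_r)$ with $u_i^{q_i}=f_i\in F^*$, and the eigenspaces of $G$ are the lines $Fu^a$ with $0\leq a_i<q_i$. Step~1 applies without change, and we keep the notation $Y$, $Z$, $D_j$, and $v_i$.

Set $v(a)=\sum_i a_i(q/q_i)v_i$. For $h\in F^*$, the function $(hu^a)^q$ lies in $F$ and has divisor $q\divi(h)+v(a)\cdot D$. So Step~2, with $q$-th powers instead of squares, gives
\[
\pi_*\oo_Z\cong\bigoplus_a\oo_Y\bigl(\lfloor v(a)/q\rfloor\cdot D\bigr).
\]
With $c_e$ as in Lemma~\ref{lem:hilbert}, let $Q(x)=\sum_{|e|\leq n}c_e\binom{x}{qe}$. This is an integer-valued polynomial of degree at most $qn$, and Lemma~\ref{lem:lucas} shows that
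\begin{equation}\label{eq:sum-p}
1=\chi(\oo_X)\equiv\sum_a Q(v(a))\pmod p.
\end{equation}

Let $T_i$ be the operator on functions $\zz^s\to\zz$ that translates the argument by $v_i$. These operators commute. In $\ff_p[T]$, we have
\[
\sum_{b=0}^{q_i-1}T^{bq/q_i}=\frac{T^q-1}{T^{q/q_i}-1}=(T-1)^{q-q/q_i}.
\]
Therefore \eqref{eq:sum-p} can be rewritten as
\[
1\equiv\Bigl(\prod_{i=1}^r(T_i-1)^{q-q/q_i}\,Q\Bigr)(0)\pmod p.
\]
Each operator $T_i-1$ lowers the degree of a polynomial and kills constants. Since the right-hand side is nonzero, we conclude that $\sum_i(q-q/q_i)\leq\deg Q\leq qn$. Dividing by $q$ gives the result.
\end{proof}

\section{Examples and questions}\label{sec:ex}

In this section, we compare the bounds with known examples. The first one shows that the hypothesis $r>2n$ in Proposition~\ref{prop:parity} cannot be weakened.

\begin{example}[{\cite[Example 12]{KZ}}]
The involutions $z\mapsto -z$ and $z\mapsto 1/z$ generate a faithful action of $(\zz/2)^2$ on $\pp^1$. Hence $(\zz/2)^{2n}$ acts faithfully on $(\pp^1)^n$, which has $\chi(\oo)=1$.
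\end{example}

For completeness, we also recall the construction behind the lower bound for $m(n)$.

\begin{example}[{\cite[Example 8.1]{EJM}}]
Given $n\geq1$, let $d\geq 2$ be the largest integer with $d(d-1)\leq 2n$, and let $k=n+d+1$. Since $d(d+1)>2n$, we have $k>n+\sqrt{2n}$. Define $X\subset\pp^{k-1}$ by the equations $\sum_j x_j^i=0$ for $1\leq i\leq d$.

Suppose that the nonzero coordinates of a point of $X$ take the distinct values $y_1,\dots,y_t$, with multiplicities $\mu_1,\dots,\mu_t$. Then $\sum_l\mu_ly_l^i=0$ for $1\leq i\leq d$, so the Vandermonde determinant forces $t>d$. It follows that the Jacobian matrix $(ix_j^{i-1})$ has rank $d$. Thus $X$ is a smooth complete intersection of dimension $n$, and it is Fano because $d(d+1)/2<k$. It spans the hyperplane $\sum_jx_j=0$, so the permutation action of $S_k$ on $X$ is faithful.
\end{example}

Altogether, $n+\sqrt{2n}<m(n)\leq 4n+1$. The results of \cite{EJM} on weighted complete intersections suggest that the lower bound is closer to the truth.

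\begin{question}
Does $m(n)/n$ tend to $1$ as $n\to\infty$?
\end{question}

The proof of Theorem~\ref{thm:abelian} works modulo a single prime, so it does not settle the following case of \cite[Question 1.8]{Log26}.

\begin{question}
Suppose that $d>1$ is not a prime power and that $(\zz/d)^r$ acts faithfully on a rationally connected $n$-fold. Is $r(1-1/d)\leq n$?
\end{question}

\begin{thebibliography}{KMM87}

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[EJM]{EJM} L.~Esser, L.~Ji, and J.~Moraga, \emph{Symmetries of Fano varieties}, arXiv:2308.12958. Numbering refers to the version of August 2023.

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Hau19]{Hau19} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

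\bibitem[Hau26]{Hau26} O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem[Kle66]{Kle66} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. 10, 1987, 283--360.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[KZ]{KZ} J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Log26]{Log26} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

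\bibitem[Ols69]{Ols69} J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem[Par91]{Par91} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[PS16]{PS16} Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[War35]{War35} E.~Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.

\bibitem[Wil06]{Wil06} R.~M.~Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. \textbf{306} (2006), 3154--3165.

\bibitem[Xu20]{Xu20} J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 827--829.

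\end{thebibliography}

\end{document}
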